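\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\Large\bf Mach's Principle and the Relaxation of Vacuum Energy\\ with and without Variable Masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether a large vacuum energy can decay only if particle masses vary, as they do in Bisabr's broken symmetric theory of gravity. We first construct a smooth potential for six canonical, minimally coupled scalar fields which relaxes every value of the vacuum energy as $t^{-2}$, with constant masses and gravitational coupling. The solutions are nonlinearly stable against homogeneous perturbations, and one open set of initial data serves for a whole interval of vacuum energies. We then prove that no polynomial, algebraic or exponential potential can do this. In a wide class of scalar tensor theories with such potentials, and for all but finitely many vacuum energies, the total energy density in particle units cannot tend to zero. In these theories the curvature can relax only if the masses vary.
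\end{abstract}

\section{Introduction}

A large vacuum energy need not curve spacetime forever. Weinberg's theorem \cite{wein} forbids its cancellation, without tuning, by scalar fields that settle to constant values, but it does not cover fields that keep evolving. Bisabr \cite{bis} connected this possibility with Mach's principle. He replaced Zee's broken symmetric theory \cite{zee} by a conformally invariant one, and found that after the symmetry breaking the masses vary and the cosmological term decays as $t^{-2}$. The two effects also occur together in the models of Dolgov and Ford \cite{dol}, where the gravitational coupling decays as $t^{-2}$. This raises two questions. Can ordinary scalar fields relax the vacuum energy while the masses stay fixed? And in which theories is a variation of the masses unavoidable?

The known mechanisms that reach zero curvature at finite gravitational coupling all add something to canonical scalars in Einstein gravity. The closest to ours is that of Hebecker and Wetterich \cite{hw}, which develops an idea of Rubakov \cite{rub}. It uses a kinetic coefficient growing as $t^4$ and takes its feedback from a scalar strongly coupled to matter. Its stability was checked numerically. Other mechanisms use curvature dependent kinetic terms \cite{mr}, Horndeski interactions \cite{horn} or vector fields \cite{ek}. Canonical scalars have been used to reach a small nonzero value, with the help of tunnelling \cite{abb}, a bounce \cite{gkr} or a hierarchy of couplings \cite{en}.

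On the negative side, Niedermann and Padilla \cite{np} allowed for broken translations at the level of linear exchange amplitudes. There are also late time bounds for multi-exponential potentials \cite{stt}, and finite time bounds on the conformal suppression of vacuum energy \cite{bis26}. We know of no nonlinear theorem that covers runaway fields for a general class of potentials.

Our purpose is to answer both questions. Theorem 1 gives what is, to our knowledge, the first stable relaxation to zero curvature that uses only canonical, minimally coupled scalars and a smooth potential. Theorems 2 and 3 extend Weinberg's conclusion to evolving and unbounded fields, provided the potential is built from powers and exponentials.

In section 2 we review Bisabr's model. In section 3 we construct our model and prove its stability. In section 4 we determine a class of theories in which variable masses are necessary. Section 5 contains our conclusions. The signature is $(-+++)$, and we set $\hbar=c=1$ and $8\pi G=1$ in the cosmological frame.

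\section{A brief review of Bisabr's model}

With signs chosen so that the scalar has positive energy, the final action of \cite{bis} is
\begin{equation}
S=\int d^4x\sqrt{-g}\,\{\tfrac12R-3(\nabla\sigma)^2-\bar\Lambda e^{2\sigma}\}+S_m(\bar g),
\qquad \bar g_{\mu\nu}=e^{2\sigma}g_{\mu\nu}.
\end{equation}
The metric $g$ defines the cosmological frame, in which $G$ is constant. The metric $\bar g$ defines the particle frame, in which the masses are constant. The ansatz $e^{-\sigma}\propto t$ with a power law expansion gives $\Lambda=\bar\Lambda e^{2\sigma}\propto t^{-2}$.

This result has two limitations. Firstly, the ansatz is not shown to attract other solutions. Secondly, the decay is absent in the particle frame. In terms of $y=e^{-\sigma}$ the action reads
\begin{equation}
S=\int d^4x\sqrt{-\bar g}\;y^2(\tfrac12\bar R-\bar\Lambda)+S_m(\bar g),
\end{equation}
and variation of $y$ gives $\bar R=2\bar\Lambda$ for any matter content. The curvature scalar measured with atoms therefore never decreases.

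From now on the vacuum energy is a constant $\rho$ added to the potential in the particle frame, which is where matter loops contribute. We require the relaxation to take place in that frame. The remaining matter has density $\rho_m$ and pressure $0\le p_m\le\rho_m$.

\section{The model}

We take six canonical scalars $\phi\in\mathbb R^6$ with action
\begin{equation}
S=\int d^4x\sqrt{-g}\,\{\tfrac12R-\tfrac12(\nabla\phi)^2-V(\phi)-\rho\}+S_m(g).
\label{act}
\end{equation}
The two frames now coincide. There is no ghost and no scalar force, and the null energy condition holds. In a flat Friedmann-Robertson-Walker (FRW) spacetime,
\begin{equation}
3H^2=\tfrac12|\dot\phi|^2+V+\rho+\rho_m,\quad
\ddot\phi+3H\dot\phi+\nabla V=0,\quad
\dot\rho_m=-3H(\rho_m+p_m).
\label{frw}
\end{equation}

\begin{theorem}
For every sufficiently large $p$ there is a smooth $V$, independent of $\rho$, with the following properties.

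(a) For every real $\rho$, equations (\ref{frw}) have a solution with $\rho_m=0$, $H=p/t$ and $V+\rho=p(3p-1)/t^2$. Every expanding solution with sufficiently close initial values of $(\phi,\dot\phi,\rho_m)$ exists for all later times and satisfies
\begin{equation}
tH\to p,\qquad t^2(V+\rho)\to p(3p-1).
\label{lim}
\end{equation}

(b) There are a number $\rho_0>0$ and a nonempty open set of initial values, independent of $\rho$, for which (\ref{lim}) holds whenever $|\rho|\le\rho_0$. Rescaling $V$ gives $\rho_0$ any prescribed value.
\end{theorem}

We first choose the trajectories, then fit a potential to them, and finally prove stability.

\medskip\noindent{\it The trajectories.}
Put $\epsilon=1/p$, $N=\ln a$ and $\tau=\epsilon N$, and let a prime denote $d/dN$. We want $H=e^{-\tau}$, so that $t=pe^\tau$. A family of curves $\phi_*(N,\rho)$ gives such solutions if $|\phi_*'|^2=2\epsilon$ and if, on the family,
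\begin{equation}
V+\rho=(3-\epsilon)H^2,\qquad
\nabla V=-H^2\,[\phi_*''+(3-\epsilon)\phi_*'].
\label{jet}
\end{equation}
These two prescriptions are automatically compatible along $N$. Along $\rho$ they require $H^2[\phi_*''+(3-\epsilon)\phi_*']\cdot\partial_\rho\phi_*=1$. Since $\phi_*'\cdot\partial_\rho\phi_*'=0$, it is enough to arrange
\begin{equation}
|\phi_*'|^2=2\epsilon,\qquad
\phi_*'\cdot\partial_\rho\phi_*=\frac{e^{2\tau}}{3+\epsilon}.
\label{comp}
\end{equation}
Thus $|\partial_\rho\phi_*|$ must grow like $t^2$, although the length of each curve grows only like $\ln t$. This is the $t^4$ kinetic coefficient of \cite{rub,hw} in another form. We obtain it in flat field space by winding the curves in two planes which are used alternately.\footnote{Alternating windings come from Blanu\v sa's embedding of the hyperbolic plane \cite{bla}. Realizing a prescribed motion by an embedding and a potential is the method of \cite{tao}.}

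Write $\phi=(x,w,z)\in\mathbb R\times\mathbb R\times\mathbb C^2$, with the real Euclidean scalar product. Choose a smooth function $u$ with compact support in $(-1,1)$ and $\sum_{j\in\mathbb Z}u(\cdot-j)^2=1$, and put $u_j=u(\tau/L-j)$. Fix $L$ so large that $\sum_j(\partial_\tau u_j)^2\le1/25$. Define
\begin{equation}
\delta=\frac{e^{-4L}}{40},\quad
v^2=\frac{2\epsilon}{1+4\epsilon^2/\delta^2},\quad
\omega_j=\frac{e^{2(j-1)L-2\tau}}{20},\quad
\theta_j=\frac{\omega_je^{2\tau}\rho}{(3+\epsilon)v^2}-\frac{\omega_j}{2\epsilon}.
\end{equation}
Then $\theta_j'=\omega_j$, and $2\delta\le\omega_j\le1/20$ on the support of $u_j$. Let $E_j=(e^{i\theta_j},0)$ for even $j$ and $E_j=(0,e^{i\theta_j})$ for odd $j$. At most two consecutive $u_j$ are nonzero at a time, and the corresponding vectors $E_j,iE_j$ are orthonormal. With $c_j=u_j+\frac12\partial_\tau u_j$, put
\begin{equation}
f=\sum_ju_j\,iE_j,\qquad
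h=\frac12\sum_j\partial_\tau u_j\,iE_j,\qquad
\nu=\nu_x\hat x+\delta\sum_j\frac{c_j}{\omega_j}E_j ,
\end{equation}
where $\nu_x>0$ is fixed by $|\nu|=1$. These three vectors are mutually orthogonal, with $|f|=1$ and $|h|\le1/10$. Since $\sum c_j^2=1+|h|^2$, we have $\nu_x\ge1/2$. Our family is
\begin{equation}
x=\frac{2\epsilon v}{\delta}\int_0^N\nu_x\,dN,\qquad
w=\epsilon^2\rho,\qquad
z=v\sum_j\frac{u_j}{\omega_j}E_j .
\label{fam}
\end{equation}
Differentiation gives
\begin{equation}
\phi_*'=v\Big(f+\frac{2\epsilon}{\delta}\nu\Big),\qquad
\partial_\rho\phi_*=\frac{e^{2\tau}}{(3+\epsilon)v}\,f+\epsilon^2\hat w ,
\label{tan}
\end{equation}
so both conditions (\ref{comp}) hold exactly.

\medskip\noindent{\it The potential.}
The map $(N,\rho)\mapsto(x,w)$ is a diffeomorphism of $\mathbb R^2$, so the family sweeps out a graph $z=Z(x,w)$. Regard $H$, $Z'$ and $Z''$ as functions of $(x,w)$, put $Y=z-Z$, and define
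\begin{equation}
V=(3-\epsilon)H^2-\frac{w}{\epsilon^2}-H^2[Z''+(3-\epsilon)Z']\cdot Y+\tfrac12\,Y\cdot\mathsf M(x,w)\,Y .
\label{pot}
\end{equation}
On the graph, $V$ has the value required by (\ref{jet}). Its gradient has the required components along the $z$ directions by construction, and along the graph by (\ref{comp}). These directions span $\mathbb R^6$, so the exact solutions in part (a) exist for any symmetric matrix $\mathsf M$.

We use $\mathsf M$ to confine the motion. On the graph put $B=\nabla^2V/H^2$, and let $B_0$ be its value for $\mathsf M=0$. Let $\mathsf P$ be the $4\times6$ Jacobian of $Y$, and $\mathsf G=\mathsf P\mathsf P^T\ge1$. The projector normal to the graph is $\Pi=\mathsf P^T\mathsf G^{-1}\mathsf P$. We choose
\begin{equation}
\mathsf M=H^2\,\mathsf G^{-1}\mathsf P(1-B_0)\mathsf P^T\mathsf G^{-1},
\qquad\mbox{so that}\qquad \Pi B\Pi=\Pi .
\label{norm}
\end{equation}

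In the rest of this section $\tau\ge-1$, and all estimates are uniform in $\tau$ and $\rho$. The constants $c$, $C$ and those in $O(\cdot)$ may depend on $u$ and $L$ but not on $\epsilon$, while $C_\epsilon$ may depend on $\epsilon$. Each $x$ derivative of $Z$ costs a factor $C_\epsilon$, and each $w$ derivative a factor $C_\epsilon e^{2\tau}$. Since $\mathsf G\ge1$, it follows that
\begin{equation}
|\nabla V|+|\nabla^2V|+|\nabla^3V|\le C_\epsilon e^{C\tau}\qquad\mbox{for }|Y|\le1 .
\label{poly}
\end{equation}

The rest of $B$ is fixed by (\ref{jet}). By (\ref{tan}), the tangent vectors
\[
\psi_1=\phi_*'/v,\qquad \psi_2=(3+\epsilon)v\,e^{-2\tau}\partial_\rho\phi_*
\]
both equal $f+O(\epsilon)$, and $(\delta/2\epsilon)(\psi_1-\psi_2)=\nu+O(\epsilon)$. These estimates may be differentiated in $N$. Differentiating (\ref{jet}) in $N$ and in $\rho$ gives
\begin{equation}
B\psi_{1,2}=-(\partial_N^2+3\partial_N+2\epsilon^2)\psi_{1,2}\pm3\epsilon(\partial_N+2)\psi_{1,2},
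\label{Bpsi}
\end{equation}
with the upper sign for $\psi_1$. Together with (\ref{norm}) and the symmetry of $B$, this shows that $B=O(1)$ and
\begin{equation}
Bf=-f''-3f'+O(\epsilon),\qquad
B\nu=-\nu''-3\nu'+3\delta f'+6\delta f+O(\epsilon).
\label{B}
\end{equation}
Up to terms $O(\epsilon)$, we also have from $E_j'=i\omega_jE_j$
\begin{equation}
f'=-\sum u_j\omega_jE_j,\quad f'\cdot\nu=-\delta,\quad
\nu'=\delta(f+h),\quad \nu''=-\delta\sum c_j\omega_jE_j .
\label{der}
\end{equation}

Let ${\bf n}=\phi_*'/\sqrt{2\epsilon}=f+O(\epsilon)$ be the unit tangent. On vectors $Q$ orthogonal to ${\bf n}$ define a symmetric operator $m^2$ by
\begin{equation}
Q\cdot m^2Q=Q\cdot BQ+3({\bf n}'\cdot Q)^2 .
\end{equation}
This is the usual mass matrix of entropy perturbations \cite{gor}. Its second term is the one that stabilizes turning inflationary trajectories \cite{ang}. Up to $O(\epsilon)|Q|$, write $Q=\alpha\nu+q$ with $q$ orthogonal to $f$ and $\nu$. Equations (\ref{norm}), (\ref{B}) and (\ref{der}), with $\nu\cdot\nu''=-|\nu'|^2$, give
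\begin{equation}
Q\cdot m^2Q=\delta^2(1+|h|^2)\alpha^2-2\alpha\,q\cdot(\nu''+3\delta h)+|q|^2+3(f'\cdot q)^2+O(\epsilon)|Q|^2 .
\end{equation}
For small $\epsilon$ we have $|\nu''+3\delta h|\le2\delta/5$ and $|f'|\le1/10$. Therefore
\begin{equation}
\tfrac12\delta^2\le m^2\le2 .
\label{mass}
\end{equation}

\medskip\noindent{\it Stability.}
Fix $\rho$, and put $\Omega=\rho_m/3H^2$ and
\[
\tilde\epsilon=-\frac{\dot H}{H^2}=\tfrac12|\phi'|^2+\tfrac32\Big(1+\frac{p_m}{\rho_m}\Big)\Omega .
\]
Equations (\ref{frw}) become
\begin{equation}
\phi''=-(3-\tilde\epsilon)\phi'-(3-\tfrac12|\phi'|^2-3\Omega)\frac{\nabla V}{V+\rho},\qquad
\Omega'=\Big(2\tilde\epsilon-3-\frac{3p_m}{\rho_m}\Big)\Omega .
\label{Neq}
\end{equation}
For a solution near the reference curve, the implicit function theorem gives a parameter $s(N)$ such that
\begin{equation}
\phi=\phi_*(s)+Q,\qquad \phi'=\phi_*'(s)+\eta,\qquad Q\cdot{\bf n}(s)=0 .
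\end{equation}
Quantities on the reference curve, including their derivatives, are now evaluated at $s$. Put $r^2=|Q|^2+|\eta|^2+\Omega^2$, and let $\mathcal R$ denote any term bounded by
\[
C\sqrt\epsilon\,r+C_\epsilon e^{C\epsilon s}r^2 .
\]
We work as long as $e^{C\epsilon s}r$ is below a small constant depending on $\epsilon$. Then $|Y|\le1$, and $V+\rho$ is at least half its reference value.

On the reference curve both $\phi_*'$ and $\nabla V/(V+\rho)$ are $O(\sqrt\epsilon)$. Taylor's theorem with (\ref{poly}), applied to (\ref{Neq}), therefore gives
\begin{equation}
Q'=\eta-\zeta{\bf n},\qquad
\eta'=-3\eta-BQ-\zeta{\bf n}'+\mathcal R,\qquad
\zeta\equiv\sqrt{2\epsilon}\,(s'-1).
\end{equation}
Differentiating $Q\cdot{\bf n}=0$ gives $\zeta={\bf n}\cdot\eta+{\bf n}'\cdot Q+\mathcal R$. Define
\[
P=\eta-({\bf n}\cdot\eta){\bf n},\qquad J={\bf n}\cdot\eta-{\bf n}'\cdot Q,
\]
and let $D$ be $d/dN$ followed by projection orthogonal to ${\bf n}$. Using $B{\bf n}=-{\bf n}''-3{\bf n}'+O(\epsilon)$, we find
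\begin{equation}
DQ=P,\quad DP=-3P-m^2Q-2J{\bf n}'+\mathcal R,\quad J'=-3J+\mathcal R,\quad \Omega'\le-2\Omega .
\end{equation}

Consider $\mathcal L=|P|^2+|P+3Q|^2+\Gamma J^2+\Omega^2$, where $\Gamma$ is a positive constant. It is comparable to $r^2$, and
\begin{equation}
\mathcal L'\le-6|P|^2-4P\cdot m^2Q-6Q\cdot m^2Q-4J{\bf n}'\cdot(2P+3Q)-6\Gamma J^2-4\Omega^2+C\Gamma r|\mathcal R| .
\end{equation}
By (\ref{mass}), the first three terms sum to at most $-3|P|^2-\frac32\delta^2|Q|^2$. We absorb the fourth by fixing $\Gamma$ large, independently of $\epsilon$. For small $\epsilon$ this gives
\begin{equation}
\mathcal L'\le-2c\mathcal L+C_\epsilon e^{C\epsilon s}\mathcal L^{3/2},
\end{equation}
with $c>0$ independent of $\epsilon$.

We finally require $C\epsilon\le c/8$. While $e^{C\epsilon s}r$ is small, we have $|s'-1|\le1$ and $\mathcal L'\le-c\mathcal L$. Hence $e^{C\epsilon s}r$ is at most a constant times $r(0)e^{-cN/4}$. If $r(0)$ and $s(0)$ are small enough, the smallness assumption is thus never violated, and $r\to0$. It follows that
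\[
\frac{d}{dt}\frac1H=\tilde\epsilon\to\epsilon,\qquad \frac{V+\rho}{H^2}\to3-\epsilon .
\]
Since $H$ decreases, $t=\int dN/H\to\infty$. This proves (\ref{lim}) and part (a).

The required smallness of $r(0)$ is uniform in $\rho$. Moreover $\phi_*(0,\rho)$, $\phi_*'(0,\rho)$ and the value of $H$ given by (\ref{frw}) are continuous in $\rho$. All data close to $(\phi_*,\dot\phi_*,0)$ at $N=\rho=0$ therefore satisfy this smallness condition for all $\rho$ in an interval about zero. The symmetry
\[
(V,\rho,\rho_m,t)\to(\mu V,\mu\rho,\mu\rho_m,t/\sqrt\mu)
\]
stretches the interval at will. This proves (b). In particular, $w$ reaches the value $\epsilon^2\rho$ dynamically, from data that do not depend on $\rho$.

\section{Mach's principle and the cosmological constant}

The potential (\ref{pot}) oscillates ever faster along the trajectory. We now show that for the familiar potentials the link between relaxation and variable masses cannot be broken. Consider the particle frame action
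\begin{equation}
S=\int d^4x\sqrt{-\bar g}\,\Big\{\frac{y^2}2\bar R-\frac12(\bar\nabla X)^2-\frac{y^2}2(\bar\nabla\chi)^2-\frac{\kappa-6}2(\bar\nabla y)^2-U-\rho\Big\}+S_m(\bar g),
\label{gen}
\end{equation}
with $\kappa>0$. Here $X$ and $\chi$ have any finite number of components, and $y>0$. The fields $\varphi=(X,\chi,y)$ take values in a smooth submanifold $M$, on which $U$ is smooth. The gravitational coupling in this frame is $8\pi\bar G=y^{-2}$.

For $\kappa=6$, the choice $M=\{y^2=F(X)\}$ gives the theories of Zee and Dolgov, and $M=\{y=1\}$ gives minimal coupling. Bisabr's model has only the field $y$, with $U=\bar\Lambda y^2$. In the cosmological frame $g=y^2\bar g$, masses scale as $1/y$, and the field space metric and potential are
\begin{equation}
\gamma=\frac{dX^2+\kappa\,dy^2}{y^2}+d\chi^2,\qquad W=\frac{U+\rho}{y^4}.
\end{equation}

Fix a countable subfield $K\subset\mathbb R$. We call a set or function {\it tame} if it is definable in the structure $\mathbb R_{\rm an}^K$ \cite{mil}. This means that it is described by a first order formula built from polynomials, powers with exponents in $K$, and analytic functions restricted to compact cubes. The theory is tame if $M$ and $U$ are tame in the variables $(X,e^\chi,y)$.\footnote{Tameness has been proposed as a general property of effective theories \cite{gri}, with a larger class that includes logarithms.} This allows all polynomial and algebraic functions of $X$ and $y$. It also allows finite sums of exponentials of $\chi$ with arbitrary slopes and signs, and products of the two kinds.

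For an FRW solution, let $H$ be the Hubble rate in the cosmological frame. Since $d\bar t=dt/y$ and $\bar a=a/y$, the total energy density in particle units, including any curvature term, is
\begin{equation}
\mathcal E=3H^2y^4=\frac{3}{8\pi\bar G}\Big(\bar H-\frac12\frac{d\ln\bar G}{d\bar t}\Big)^2 .
\label{E}
\end{equation}

\begin{theorem}
In a tame theory, for all but finitely many $\rho$ there is a constant $\mathcal E_*>0$ with the following property. Every flat or open FRW solution with $H>0$ on $t_0\le t<\infty$ satisfies
\begin{equation}
\limsup_{t\to\infty}\mathcal E\ge\mathcal E_* .
\end{equation}
If $|X|/y$ is bounded on $M$, then $\mathcal E\ge\mathcal E_*$ at all times.
\end{theorem}

The fields are not assumed to be bounded or to converge, and no rate of evolution is assumed. The proof uses a direction in field space along which $U$ increases at unit rate near $U=-\rho$. We measure its regularity with the distance\footnote{In the triangle inequality, the only case to check is that in which the intermediate point has the smallest $y$. The excess in the terms $|y_i-y_j|$ then covers the loss in the last term.}
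\begin{equation}
d(\varphi_1,\varphi_2)=|X_1-X_2|+|y_1-y_2|+\min(y_1,y_2)\tanh\big(\tfrac12\|\chi_1-\chi_2\|_\infty\big).
\end{equation}
This is a tame function of $(X,e^\chi,y)$. Below, $\xi F$ denotes the derivative of a function $F$ along a vector $\xi$.

\begin{lemma}
For all but finitely many $\rho$ there are a constant $C$ and a vector field $\xi$ tangent to $M$ such that
\begin{equation}
|\xi U-1|\le C|U+\rho|,\quad |\xi X|\le C|X|,\quad |\xi y|\le Cy,\quad |\xi\chi|\le C,
\label{xi}
\end{equation}
and the map $(\xi X,\,\xi y,\,y\,\xi\chi):M\to\mathbb R^n$ is $C$-Lipschitz with respect to $d$.
\end{lemma}

Statements of this kind are familiar from Lipschitz stratification theory \cite{par}. We need this weighted form, and derive it from the following published results.

The first is the finiteness principle of Fefferman and Shvartsman \cite[Theorem 1.1]{fs}. Assign to each point of a metric space a nonempty compact convex subset of $\mathbb R^n$. If the assignment has a $\lambda$-Lipschitz selection on every set of at most $2^n$ points, then it has a global $C_n\lambda$-Lipschitz selection.

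The others are standard properties of tame sets \cite{mil}:
\begin{itemize}
\item A tame subset of $\mathbb R$ is finite or contains an interval.
\item A tame family of nonempty sets has a tame choice function.
\item A tame function on $I\times(\lambda_0,\infty)$ is $C^1$ and of constant sign after shrinking the interval $I$ and raising $\lambda_0$.
\item A tame function of $\lambda$ is eventually zero or is asymptotic to $c\lambda^k$ as $\lambda\to\infty$, with $c\ne0$ and $k\in K$.
\end{itemize}

\medskip\noindent{\it Proof of the lemma.}
Let $F(\rho,\lambda)$ be tame on $I\times(\lambda_0,\infty)$. We claim that, after shrinking $I$, for each $\rho\in I$
\begin{equation}
|\partial_\rho F|\le C(\rho)\,|F|\qquad\mbox{for all large }\lambda .
\label{log}
\end{equation}
We may assume that $F$ is nonzero and $C^1$, and that $\partial_\rho F$ has constant sign. If the claim fails, then $|\partial_\rho\ln|F||\to\infty$ for every $\rho$ in some interval. By Fatou's lemma, $|\ln(F(\rho_2,\lambda)/F(\rho_1,\lambda))|\to\infty$ for any two points of that interval. The exponents $k(\rho)$ are then all distinct. This is impossible because $K$ is countable.

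At each point of $M$, the values $(\xi X,\xi y,y\,\xi\chi)$ of the tangent vectors obeying (\ref{xi}) with $C=\lambda$ form a compact convex set, possibly empty. Call $\rho$ bad if, for every $\lambda$, there are $2^n$ points, not necessarily distinct, on which these sets have no $\lambda$-Lipschitz selection. For all other $\rho$ the finiteness principle gives the lemma.

The bad values form a tame set. Suppose it contains an interval. We can then choose the offending points $\varphi_i(\rho,\lambda)$ to be tame and $C^1$. Apply (\ref{log}) to the finitely many functions
\[
U(\varphi_i)+\rho,\quad X_i,\quad y_i,\quad e^{\chi_i},\quad X_i-X_j,\quad y_i-y_j,\quad e^{\chi_i-\chi_j}-1,
\]
taken component by component. Fix one $\rho$ in the resulting interval, and put $\xi_i=-\partial_\rho\varphi_i$. These vectors are tangent to $M$, and the first four groups of functions show that they satisfy (\ref{xi}).

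The next two groups bound $\xi_iX-\xi_jX$ and $\xi_iy-\xi_jy$ by $Cd(\varphi_i,\varphi_j)$. For a component of $\chi$, order the pair so that $\chi_i\ge\chi_j$. The last group gives
\[
|\xi_i\chi-\xi_j\chi|\le C(1-e^{\chi_j-\chi_i})\le2C\tanh\tfrac12(\chi_i-\chi_j).
\]
Since the $\xi_i\chi$ are bounded, $|y_i\xi_i\chi-y_j\xi_j\chi|\le C'd(\varphi_i,\varphi_j)$ follows. None of these constants depends on $\lambda$. For large $\lambda$ we have thus produced a $\lambda$-Lipschitz selection on the offending points, which is a contradiction. Hence there are only finitely many bad values. $\Box$

\medskip\noindent{\it Proof of Theorem 2.}
Fix $\rho$ as in the lemma. Constants $C$ now depend only on the theory and on $\rho$, and derivatives of $\varphi$ are measured with $\gamma$. Contract the scalar field equation with $\xi$. For the current $j_\mu=\gamma(\xi,\nabla_\mu\varphi)$ this gives, almost everywhere, the virial identity
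\begin{align}
\nabla^\mu j_\mu={}&\xi W+T\,\frac{\xi y}{y}+\nabla(\xi\chi)\cdot\nabla\chi
+\frac{\nabla(\xi X)\cdot\nabla X+\kappa\nabla(\xi y)\cdot\nabla y}{y^2}\nonumber\\
&-\frac{\xi y}{y^3}\,[(\nabla X)^2+\kappa(\nabla y)^2],
\end{align}
where $T$ is the trace of the matter stress tensor.

By (\ref{xi}), $\xi W=y^{-4}+O(|W|)$. By the Lipschitz property, the derivatives of $\xi X$, $\xi y$ and $y\,\xi\chi$ are at most $Cy|\partial\varphi|$. Those of $\xi\chi$ are then at most $C|\partial\varphi|$. Here $|\partial\varphi|^2$ is the sum of squares in any orthonormal frame. Thus
\begin{equation}
|\nabla^\mu j_\mu-y^{-4}|\le C\,(|\partial\varphi|^2+|W|+|T|),\qquad
|\xi|_\gamma\le C(1+b),
\label{vir}
\end{equation}
where $b=|X|/y$.

In an FRW spacetime with curvature $k\le0$,
\[
3H^2=\tfrac12|\dot\varphi|^2+W+\rho_m-\frac{3k}{a^2},\qquad
-\dot H=\tfrac12|\dot\varphi|^2+\tfrac12(\rho_m+p_m)-\frac{k}{a^2}.
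\]
So $H$ is nonincreasing, and (\ref{vir}) implies
\begin{equation}
y^{-4}\le-a^{-3}\frac{d}{dt}(a^3j_0)+C(H^2-\dot H).
\label{vir2}
\end{equation}

Fix $t$ and consider the interval $I=[t,\,t+1/H(t)]$. Let $\ell$ be the decrease of $\ln H$ over $I$, and put $\Delta=\int_I|\dot\varphi|\,dt$. Since $|\dot\varphi|^2\le-2\dot H$ and $H$ stays positive, the Cauchy-Schwarz inequality gives
\begin{equation}
\Delta^2\le2(1-e^{-\ell})\le2\min(1,\ell).
\label{len}
\end{equation}
Consequently $a$, $y$ and $1+b$ change by bounded factors on $I$, and $|X|$ changes by at most $Cy\Delta$.

Multiply (\ref{vir2}) by $a^3$ and by the tent function on $I$ of height one, and integrate by parts. With all quantities evaluated at $t$, we obtain $y^{-4}/H\le CH(1+b)\Delta+CH$. In view of (\ref{len}), this says
\begin{equation}
1\le C_0\,\mathcal E\,(1+b\Delta).
\label{key}
\end{equation}
If $b$ is bounded, the theorem follows at once.

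In general, suppose that $\mathcal E\le\mathcal E_*\le1/(2C_0)$ for all $t\ge t_1$, and define $t_{i+1}=t_i+1/H(t_i)$. By (\ref{key}), $b_i\Delta_i\ge1/(2C_0\mathcal E_i)$. Hence
\begin{equation}
\ln\frac{|X_{i+1}|}{|X_i|}\le\frac{C\Delta_i}{b_i}\le2CC_0\mathcal E_*\Delta_i^2\le\frac{\ell_i}4,
\end{equation}
provided we also choose $\mathcal E_*\le1/(16CC_0)$. Thus $|X_i|H_i^{1/4}$ is nonincreasing. The identity $\mathcal Eb=3^{1/4}\mathcal E^{3/4}|X|H^{1/2}$ now gives
\[
\Delta_i\ge\frac{1}{2C_0\mathcal E_ib_i}\ge A\,H_i^{-1/4},
\]
where $A>0$ depends on the solution. Since $\Delta_i\le\sqrt2$, the $H_i$ are bounded below. Then $\sum\ell_i<\infty$, and $\Delta_i\to0$ by (\ref{len}). This contradicts $\Delta_i\ge AH_1^{-1/4}$. $\Box$

\medskip
The hypothesis on $H$ holds for every solution that lasts an infinite particle time with $\bar a$ bounded below and $\bar G$ bounded above. For such a solution $t\to\infty$ and $a$ is bounded below, so the nonincreasing function $H$ cannot become negative. If $H$ vanished from some time on, we would have $\dot\varphi=0$ and $W=T=0$, contrary to (\ref{vir}). This last case is the one treated by Weinberg.

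Outside the finite set of exceptional values, Theorem 2 has three consequences.

Firstly, suppose that $\bar G$ stays between two positive constants. Then $H$ has a positive limit, and the universe expands exponentially in both frames. Relaxation of the curvature therefore requires an unbounded variation of the masses in Planck units.

Secondly, suppose that $|\bar H|+|d\ln\bar G/d\bar t|=O(1/\bar t)$. Then (\ref{E}) gives
\begin{equation}
\liminf_{\bar t\to\infty}\ \bar t^{\,2}\,\bar G<\infty .
\end{equation}
The solutions of \cite{dol} have $\bar G\propto\bar t^{-2}$, so the exponent is sharp. No choice of tame potential and no number of additional fields can avoid this decay.

Thirdly, if $\bar a\to\infty$, the matter density in particle units tends to zero while $\mathcal E$ does not. Hence matter cannot keep a fixed share of the total energy.

The estimate (\ref{vir}) used no symmetry, and it also constrains inhomogeneous universes. Let $\bar g=-\mathcal N^2d\bar t^{\,2}+\bar g_\Sigma(\bar t)$ on $[0,\infty)\times\Sigma$, where $\Sigma$ is closed and $\mathcal N$ lies between two positive constants. Let $\mathcal V(\bar t)$ be the four-volume up to time $\bar t$. Put
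\[
\bar e=y^2|\bar\partial\varphi|^2+|U+\rho|+|\bar T|,
\]
using a $\bar g$-orthonormal frame adapted to the slices.

\begin{theorem}
In a tame theory, let $\rho$ be as in Lemma 1. If $\mathcal V\to\infty$ and $\mathcal V=O(\bar t^{\,m})$, then
\[
\limsup_{\bar t\to\infty}\ \max_\Sigma\bar e\ \ge\ \frac{c}{1+m},
\]
where $c>0$ depends only on the theory, on $\rho$ and on the bounds for $\mathcal N$.
\end{theorem}

\noindent{\it Proof.}
In the particle frame, (\ref{vir}) reads $|\bar\nabla^\mu(y^2j_\mu)-1|\le C\bar e$. The normal component of $y^2j$ is at most $C(y+|X|)\sqrt{\bar e}$.

Suppose that $\bar e\le e_0$ at late times, with $0<e_0\le1/(2C)$. The time derivatives of $X$ and $y$ are then $O(\sqrt{e_0})$, so $y+|X|\le C'\sqrt{e_0}\,\bar t$ for large $\bar t$. The divergence theorem gives
\[
\tfrac12\mathcal V\le{\rm const}+C''e_0\,\bar t\,\frac{d\mathcal V}{d\bar t}.
\]
Since $\mathcal V\to\infty$, eventually $d\ln\mathcal V/d\ln\bar t\ge1/(4C''e_0)$. Hence $e_0\ge1/(4C''m)$. $\Box$

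\section{Concluding remarks}

We have examined whether the two effects found in \cite{bis}, variable masses and a decaying vacuum energy, must occur together. For smooth potentials they need not. Six canonical scalars relax every vacuum energy as $t^{-2}$ in the frame seen by matter, with constant masses, and the relaxing solutions are attractors.

For tame theories they must occur together, except at finitely many tuned values of $\rho$. The vacuum energy then stops curving spacetime only because gravity becomes weak. The model (\ref{act}) has the form (\ref{gen}) and satisfies every hypothesis of Theorem 2 except tameness. That hypothesis therefore cannot be replaced by smoothness.

Theorem 1 is an existence result, and we do not offer it as a realistic solution of the cosmological constant problem. The scalars dominate on the attractor, so there is no radiation or matter era. The potential is specially designed, and we have proved insensitivity only to constant shifts of it. The number $\rho_0$ is a very small fraction of the initial energy density, and we have not optimized this fraction. Stability has been proved only for homogeneous and isotropic perturbations.

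Theorem 2 does not cover logarithmic potentials, higher derivative interactions, or kinetic terms such as those of \cite{hw}. It remains open whether canonical, minimally coupled scalars can combine relaxation with a long matter era. By Theorem 2, a potential that achieves this for an interval of vacuum energies cannot be tame.

\end{document}
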